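\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\scp}[2]{\langle #1|#2\rangle}

\title{A Causal Relativistic Extension of\\ Event-Enhanced Quantum Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the joint distribution of repeated detections of a Dirac particle
by extended detectors in arbitrary motion. No supplementary time is used, and
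the detections need not admit any causal ordering. The distribution is
normalised, Poincar\'e covariant and causal: the statistics of any group of
detectors depend only on its causal past. It is generated by an event algorithm
and agrees with Ruschhaupt's proper-time algorithm whenever the proper time
respects the causal order. We give two inertial detectors for which the
proper-time algorithm violates causality under every synchronisation. For
self-adjoint couplings, our construction extends to entangled and identical
particles. Finally, we prove that it converges to the non-relativistic
Event-Enhanced Quantum Theory in total variation, with error $O(1/c)$ for
smooth states.
\end{abstract}

%==============================================================================
\section{Introduction}
%==============================================================================

In the Event-Enhanced Quantum Theory (EEQT) of Blanchard and Jadczyk
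\cite{bj93,bj95}, a detector is a classical system coupled to a quantum
particle. The wave function is damped while the detector is silent and jumps
when it clicks. The clicks are called events.

A relativistic version has to say in which order the jumps are applied.
Blanchard and Jadczyk \cite{bj96} order them by a supplementary proper time
$\tau$. Ruschhaupt \cite{ru1} keeps $\tau$ and obtains a covariant algorithm on
the Hilbert space of solutions of the Dirac equation, which has a
positive-definite scalar product. His theory describes one particle, causality
is not among its requirements, and its non-relativistic limit is derived
heuristically. In the applications \cite{ru2}, a detector multiplies the wave
function by a sensitivity function on a bounded piece of its rest hyperplane.
We call such a piece a disc.

If two detectors move relative to each other, a disc of the first can lie partly
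in the future and partly in the past of a disc of the second. Then neither order
of the two jumps is causal. Related difficulties are known for extended ideal
measurements \cite{sorkin} and for smeared detector models \cite{mpt,rpm}. In
collapse theories, it has been proposed to make such pairs of events scarce or to
discard them \cite{jks,mosw}.

Several theories avoid or solve this problem in other settings. Breuer and
Petruccione \cite{bp} attach states to spacelike hyperplanes. Lienert and Tumulka
\cite{lt} treat detection along one Cauchy surface. Tumulka's absorbing boundary
rule \cite{tu16} allows moving detectors, but removes a particle when it is
detected. Fewster and Verch \cite{fv,bfr} obtain causal measurements by taking
the probes to be quantum fields.

Two constructions are particularly close to ours. In Tumulka's flash process for
distinguishable particles \cite{tu20}, crossing hyperboloids are cut into the
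parts above and below each other, and the collapse operators are cut
accordingly. We use the same geometric subdivision, but we keep the given
couplings and add the contributions of the parts coherently. Piccione \cite{pi}
couples a field to auxiliary qubits through commuting operators, smeared over
four-dimensional regions, and reads the qubits in a complementary basis; see
also Bedingham's auxiliary field \cite{be}. Our treatment of several particles
rests on the white-noise form of this idea, which is familiar from
non-relativistic quantum stochastic calculus \cite{hp,km}.

The aim of this paper is a causal theory for the continuously operating,
non-absorbing detectors of EEQT, without any condition on their relative
position or motion. Their discs may cross and their world tubes may overlap. To
our knowledge, no such theory has been given before. We replace the ordered
product of jump operators by a hierarchy of local equations, one for each finite
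set of events. As in \cite{ru1}, pair creation is neglected and both signs of
the energy are admitted.

In the second section, we solve the hierarchy and show that it defines
probabilities. Covariance and causality are proved in the third section. The
fourth section gives the event algorithm and compares it with that of
\cite{ru1}. Several particles are treated in the fifth section and the
non-relativistic limit in the sixth. The last section is a summary.

%==============================================================================
\section{Pure states of the total system}
%==============================================================================

We set $\hbar=c=1$, $x=(t,\vec x)$, $\alpha^\mu=\gamma^0\gamma^\mu$ and
$\cD=\alpha^\mu\partial_\mu$. The Dirac equation is $(\cD+\ri V)\psi=0$ with
$V=m\gamma^0+q\alpha^\mu A_\mu$ and $m>0$. More generally, $V$ may be any bounded
measurable Hermitian matrix field.

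Let $\cS$ be the set of functions $f:\bR^3\to\bR$ with Lipschitz constant less
than one. We identify $f$ with the spacelike surface $t=f(\vec x)$ and put
\[
 n_f=1-\vec\alpha\cdot\nabla f>0,\qquad
 \scp{u}{v}_f=\int\rd^3x\,u^\dagger n_f\,v,\qquad
 \Phi|_f(\vec x)=\Phi(f(\vec x),\vec x).
\]
Inside $\scp{\cdot}{\cdot}_f$, restriction to $f$ is understood. A number $t$
also denotes a plane of constant time. The set $\cS$ is closed under maxima and
minima of two functions.

We first collect some facts of a standard type \cite{fr}. We include the proof
because our surfaces have edges and our coefficients are only measurable.

\begin{lemma}
\begin{itemize}
\item[(i)] Let $\Phi,\cD\Phi\in L^2_\loc$. Then $\Phi$ has a Borel
representative such that, for every $f\in\cS$, $\Phi|_f$ is the $L^2_\loc$ limit
of the restricted mollifications of $\Phi$. For two such functions, Gauss's
theorem holds for $\Phi'^\dagger\alpha^\mu\Phi$ in bounded regions between two
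surfaces.
\item[(ii)] Let $B$ be a bounded measurable matrix field, $f\in\cS$ and
$u\in L^2(\bR^3)^4$. There is exactly one $\Phi\in L^2_\loc$ with
$(\cD+B)\Phi=0$ and $\Phi|_f=u$. A solution in an open backward light-cone which
vanishes on $f$ within the cone vanishes above $f$ within the cone. The same
holds with time reversed.
\item[(iii)] Let $\Phi,\Phi'$ be solutions as in (ii) for $B=\ri V+\Gamma/2$ and
$B'=\ri V'+\Gamma/2$, where $\Gamma\ge0$ and $V-V'$ have bounded support. For
every $h\in\cS$ with $h\ge f$,
\begin{equation}\label{gauss}
 \scp{\Phi'}{\Phi}_h=\scp{\Phi'}{\Phi}_f
 -\int_{f<t<h}\rd^4x\,\Phi'^\dagger\big(\Gamma+\ri(V-V')\big)\Phi .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\chi\in C_c^\infty(\bR^4)^4$ and every $f$,
\[
 \|\chi\|_f^2=2\,\mathrm{Re}\int_{t<f}\rd^4x\,\chi^\dagger\cD\chi
 \le2\|\chi\|_{L^2}\|\cD\chi\|_{L^2}.
\]
Since $\cD$ has constant coefficients, the mollifications converge locally in
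its graph norm. Choose a subsequence whose differences are summable in each of
these local norms. By the inequality, it converges in $L^2_\loc$ and almost
everywhere on each surface. Its pointwise limit is the representative, and
Gauss's theorem passes to the limit. The inequality also shows that
$r\mapsto\Phi|_{f+r}$ is continuous in $L^2_\loc$.

(ii) With the coordinate $r=t-f(\vec x)$, the equation becomes
$n_f\partial_r\Phi+\vec\alpha\cdot\nabla\Phi+B\Phi=0$. The operator
$-\ri n_f^{-1}\vec\alpha\cdot\nabla$ with domain $H^1$ is self-adjoint for
$\scp{\cdot}{\cdot}_f$, because $n_f$ is bounded and has a bounded inverse.
Stone's theorem and the Dyson series give a solution. Its restriction to $f$ is
$u$ by continuity in $r$.

For uniqueness, consider a region $f<t<y^0-\kappa|\vec x-\vec y|$ with
$\mathrm{Lip}f<\kappa<1$ on whose base $\Phi$ vanishes. Let $F(r)$ be the flux
through the part of $f+r$ in this region. The outward flux through the mantle is
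non-negative, so $F(r)\le C\int_0^rF$ and hence $F=0$. Such regions exhaust the
part of an open light-cone above $f$.

(iii) For data of compact support, (ii) shows that the solutions have bounded
support between $f$ and $h$. Then \eqref{gauss} is Gauss's theorem. In
particular, the map from $f$ to $h$ is a contraction. General data are
approximated by their restrictions to large balls, which eventually leaves the
solutions unchanged on any bounded set.
\end{proof}

We always use the representatives of (i). Let $\cH$ be the space of solutions of
the Dirac equation with square-integrable data. For $\Gamma=0$, the lemma applies
in both time directions. Thus $\scp{\cdot}{\cdot}_f$ is a scalar product on $\cH$
which does not depend on $f$, and $U_f:\psi\mapsto\psi|_f$ is unitary. This is
the scalar product of \cite{ru1}.

Next we describe the classical part.

\begin{definition}
An apparatus consists of a finite, non-atomic standard Borel measure space
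$(E,\rd e)$ of possible events and, for each $e\in E$, a surface $f_e\in\cS$, a
compact subset $D_e$ of this surface (the disc) and a $4\times4$ matrix function
$g_e$ on the surface which vanishes outside $D_e$. We require:
\begin{itemize}
\item[(a)] The data are jointly measurable, the $g_e$ are uniformly bounded, and
$\sup_e\mathrm{Lip}f_e<1$. All discs lie in a compact set
$K\subset\{t_0<t<t_1\}$.
\item[(b)] There are measures $\pi_x$ on $E$, measurable in $x$ and of uniformly
bounded mass, such that for all measurable $F\ge0$
\begin{equation}\label{pi}
 \int\rd e\int_{D_e}\rd^3x\,F\big(e,(f_e(\vec x),\vec x)\big)
 =\int\rd^4x\int\pi_x(\rd e)\,F(e,x).
\end{equation}
\end{itemize}
\end{definition}

Condition (b) says that the discs fill space-time with bounded density. The main
example is $E=\{1,\dots,d\}\times[0,T]$, where $e=(j,s)$ means that detector $j$
clicks when its own clock shows $s$. Let $z_j(s)$ be a $C^2$ world line in proper
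time, $f_e$ its rest hyperplane, and $D_e$ a ball about $z_j(s)$ whose radius is
smaller than the inverse of the maximal acceleration. Differentiating
$\dot z_j\cdot(x-z_j)=0$ gives
$\partial_sf_e=(1-\ddot z_j\cdot(x-z_j))/\dot z_j^0>0$ on $D_e$. So (b) follows
by the substitution $s\to t$ and compactness. No relation between different
detectors is required.

We write $n_e=n_{f_e}$ and define, for measurable $A\subset E$,
\[
 \Gamma_A(x)=\int_A\pi_x(\rd e)\,g_e^\dagger n_eg_e\ge0,\qquad
 \Gamma=\Gamma_E,\qquad\lambda=\|\Gamma\|_\infty .
\]

A pure state of the classical part is a record, that is, a finite set
$X\subset E$. The set $\Omega(A)$ of finite subsets of $A$ carries the measure
$\rd X=\sum_l\frac1{l!}\rd e_1\cdots\rd e_l$. We have
$\Omega(E)=\Omega(A)\times\Omega(A^c)$ as measure spaces, and
\begin{equation}\label{sum}
 \int_{\Omega(A)}\rd X\sum_{e\in X}F(X\setminus e,e)
 =\int_{\Omega(A)}\rd X\int_A\rd e\,F(X,e).
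\end{equation}

Let the particle be prepared in the state $\psi\in\cH$, $\|\psi\|=1$. To each
record we attach a wave function $\Psi_X\in L^2_\loc(\bR^4)^4$, measurably in
$X$. We postulate
\begin{equation}\label{hier}
 \Big(\cD+\ri V+\frac12\Gamma\Big)\Psi_X
 =\sum_{e\in X}\delta(t-f_e)\,n_e\,g_e\,\Psi_{X\setminus e},
 \qquad \Psi_X=\delta_{X,\emptyset}\,\psi\quad\text{for }t<t_0 .
\end{equation}

\begin{theorem}\label{exist}
The hierarchy \eqref{hier} has a solution, which is unique up to null sets in
$(X,x)$. For $X\ne\emptyset$, it is obtained as follows. Let
$f_X=\max_{e\in X}f_e$, and let $\Phi_X$ solve $(\cD+\ri V+\Gamma/2)\Phi_X=0$
with
\begin{equation}\label{rec}
 \Phi_X|_{f_X}=u_X:=\sum_{e\in X}g_e\,\Psi_{X\setminus e}|_{f_e}.
\end{equation}
Then $\Psi_X=1_{t>f_X}\Phi_X$. The terms in \eqref{rec} are carried by pairwise
disjoint subsets of $\bR^3$.
\end{theorem}

\begin{proof}
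The lemma gives $\Psi_\emptyset$. It is square-integrable on any surface $h$, by
\eqref{gauss} with $f=\min(h,t_0)$. We proceed by induction on $|X|$, with
$f_\emptyset=-\infty$.

The term $e$ in \eqref{rec} vanishes outside $\{f_e>f_{X\setminus e}\}$, and
these sets are disjoint. On such a set, $f_X=f_e$, and hence $n_{f_X}=n_e$ almost
everywhere. Each term is square-integrable by \eqref{gauss}, so $\Phi_X$ exists.
Gauss's theorem with a test function gives
\[
 (\cD+\ri V+\Gamma/2)\,1_{t>f_X}\Phi_X=\delta(t-f_X)\,n_{f_X}u_X ,
\]
which is the equation in \eqref{hier}. By part (ii) of the lemma, $\Psi_X$
vanishes outside the causal future of $K$.

The recursion is measurable in $X$. Indeed, Green's formula expresses
$\int\chi^\dagger\Phi_X$, for a test function $\chi$, as the scalar product on
$f_X$ of $u_X$ with a solution of the adjoint equation which does not depend on
$X$. The subsequence in part (i) of the lemma can then be selected measurably.

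Finally, suppose that two solutions agree almost everywhere for $|X|<l$. By
\eqref{pi}, their sources agree for almost every $X$ with $|X|=l$. Their
difference solves the homogeneous equation and vanishes at early times, so it is
zero.
\end{proof}

Because the terms in \eqref{rec} do not overlap, the different orders of the
events do not interfere in the flux through $f_X$. This is the reason why
probability is conserved.

\begin{theorem}\label{norm}
For every $h\in\cS$, we have $\int_{\Omega(E)}\rd X\,\|\Psi_X\|_h^2=1$. Moreover,
for $t\ge t_0$,
\begin{equation}\label{poisson}
 a_l(t):=\int_{|X|=l}\rd X\,\|\Psi_X\|_t^2\le\frac{\lambda^l(t-t_0)^l}{l!}.
\end{equation}
\end{theorem}

\begin{proof}
We derive a balance equation in the generality needed later. Let $\Psi'_X$ solve
\eqref{hier} for the same apparatus, an initial state $\psi'$, and a potential
$V'$ which equals $V$ outside $K$. Put
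\[
 I_h(X,e)=\scp{g_e\Psi'_X}{1_{f_e<h}\,g_e\Psi_X}_{f_e}.
\]
By \eqref{pi},
\begin{equation}\label{loss}
 \int_A\rd e\,I_h(X,e)=\int_{t<h}\rd^4x\,\Psi_X'^\dagger\Gamma_A\Psi_X .
\end{equation}
For $X\neq\emptyset$, apply \eqref{gauss} between $f_X$ and $\max(f_X,h)$, and
cancel the common part $\{h\le f_X\}$ of these surfaces. By the last statement of
Theorem~\ref{exist}, the remaining flux through $f_X$ is
$\sum_{e\in X}I_h(X\setminus e,e)$. For $X=\emptyset$, apply \eqref{gauss}
between $\min(h,t_0)$ and $h$. In both cases,
\begin{align}
 \scp{\Psi'_X}{\Psi_X}_h={}&\delta_{X,\emptyset}\scp{\psi'}{\psi}_{t_0}
 +\sum_{e\in X}I_h(X\setminus e,e)-\int_E\rd e\,I_h(X,e)\notag\\
 &-\ri\int_{t<h}\rd^4x\,\Psi_X'^\dagger(V-V')\Psi_X .\label{bal}
\end{align}

Now let $\Psi'=\Psi$. Then $a_0\le1$. Dropping the negative term in \eqref{bal}
and using \eqref{sum} and \eqref{loss}, we get
$a_l(t)\le\lambda\int_{t_0}^ta_{l-1}$. This proves \eqref{poisson}. Since
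$\Gamma$ vanishes outside $K$, it follows that each term of \eqref{bal} is
absolutely integrable over $X$; for $\Psi'\ne\Psi$, use the Cauchy--Schwarz
inequality. On integration, the second and third terms cancel by \eqref{sum}.
\end{proof}

Outside the causal past of $K$, the function $\Psi_X$ coincides with an element
$\Psi_X^\out$ of $\cH$, by part (ii) of the lemma.

\begin{definition}
The probability density of the record $X$ is
\[
 p(X)=\|\Psi_X^\out\|^2=\|\Psi_X\|_{t_1}^2 .
\]
Given $X$, the final quantum state is $\Psi_X^\out/\|\Psi_X^\out\|$.
\end{definition}

By \eqref{hier}, the parts of the surfaces $f_e$ outside the discs have no
influence on $p$.

%==============================================================================
\section{Change of the reference frame and causality}
%==============================================================================

Let $\tilde x=\Lambda x+a$ with $\Lambda\in L_+^\uparrow$, and let $S_\Lambda$ be
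the spinor matrix of $\Lambda$. We transform the surfaces and discs as point sets
and leave $(E,\rd e)$ unchanged. At corresponding points, we put
\[
 \tilde\psi=S_\Lambda\psi,\qquad \tilde g_e=S_\Lambda g_eS_\Lambda^{-1},\qquad
 S_\Lambda^\dagger\tilde VS_\Lambda=V .
\]
Charge conjugation $\mathcal C$ is an anti-unitary map of spinors which
anticommutes with the $\gamma^\mu$. We put $\psi^C=\mathcal C\psi$,
$g_e^C=\mathcal Cg_e\mathcal C^{-1}$ and $V^C=-\mathcal CV\mathcal C^{-1}$. The
last rule replaces $q$ by $-q$.

\begin{theorem}\label{cov}
The density $p$ is the same in all reference frames and is invariant under charge
conjugation.
\end{theorem}

\begin{proof}
Conditions (a) and (b) are preserved, since $\rd^3x$ on the surfaces changes by a
bounded factor. From
$S_\Lambda^\dagger\alpha^\mu S_\Lambda=\Lambda^\mu{}_\nu\alpha^\nu$ we get
$S_\Lambda^\dagger\tilde\cD S_\Lambda=\cD$. The distribution
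$\delta(t-f_e)n_e=\alpha^\mu\partial_\mu1_{t>f_e}$ transforms in the same way,
and so does $\Gamma=\int\rd e\,g_e^\dagger\delta(t-f_e)n_eg_e$. Hence
$S_\Lambda\Psi_X$ solves the transformed equations. It also has the right initial
values, because $\Psi_X=\delta_{X,\emptyset}\psi$ outside the causal future of
$K$. By uniqueness, $\tilde\Psi_X^\out=S_\Lambda\Psi_X^\out$, and the flux of
this solution is $p(X)$.

Likewise, $\mathcal C$ commutes with the $\alpha^\mu$, so $\mathcal C\Psi_X$
solves the conjugated hierarchy and has the same norm as $\Psi_X$.
\end{proof}

A past set is an open set $\cO\subset\bR^4$ which contains the backward
light-cone of each of its points. Consider two experiments with the same
$(E,\rd e)$ and $t_0$. We say that they agree in $\cO$ if $V$, the discs and the
$g_e$ coincide within $\cO$, and the initial states coincide on
$\cO\cap\{t=t_0\}$.

\begin{theorem}\label{causal}
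Let two experiments agree in a past set $\cO$. Let $A\subset E$ be a measurable
set such that, in both, $D_e\subset\cO$ for all $e\in A$. Then $X\cap A$ has the
same distribution in both experiments.
\end{theorem}

\begin{proof}
The fields $\Gamma$ agree in $\cO$. By induction on $|X|$, the wave functions
$\Psi_X$ agree almost everywhere in $\cO\cap\{t>t_0\}$: their difference solves
the homogeneous equation in $\cO$ and vanishes there at $t_0$, so part (ii) of
the lemma applies.

In \eqref{bal}, put $\Psi'=\Psi$, $h=t_1$ and $X=Y\cup Z$ with $Y\in\Omega(A)$,
and integrate over $Z\in\Omega(A^c)$. The terms with $e\in A^c$ cancel by
\eqref{sum}. The density of $X\cap A$ is therefore
\[
 p_A(Y)=\delta_{Y,\emptyset}+\int_{\Omega(A^c)}\rd Z\,
 \Big[\sum_{e\in Y}I_{t_1}\big((Y\setminus e)\cup Z,e\big)
 -\int_A\rd e\,I_{t_1}(Y\cup Z,e)\Big].
\]
This formula involves the wave functions only on discs $D_e$ with $e\in A$, and
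these lie in $\cO\cap\{t>t_0\}$.
\end{proof}

The discs with $e\notin A$ may lie partly inside and partly outside $\cO$. So the
theorem also excludes signals which are relayed by an intermediate extended
detector, as in Sorkin's example \cite{sorkin}.

%==============================================================================
\section{Events generating algorithm (detections of one particle)}
%==============================================================================

Although the events need not have a causal order, they can be generated one at a
time in any inertial frame. Define
\[
 \lambda_X(t)=\|\Psi_X\|_t^{-2}\int\rd^3x\,
 (\Psi_X^\dagger\Gamma\Psi_X)(t,\vec x)\le\lambda ,
\]
with $\lambda_X(t)=0$ if the norm vanishes. The algorithm is the following.
\begin{itemize}
\item[(i)] Start at the time $t'=t_0$ with the record $X=\emptyset$.
\item[(ii)] Draw $r$ from the uniform distribution on $[0,1]$.
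\item[(iii)] Solve \eqref{hier} for the subsets of $X$ up to the first time $t$
with $1-\exp(-\int_{t'}^t\lambda_X)=r$. If there is no such time before $t_1$,
stop.
\item[(iv)] Draw $(\vec x,e)$ with probability proportional to
$(g_e\Psi_X)^\dagger n_e(g_e\Psi_X)(x)\,\pi_x(\rd e)\,\rd^3x$, where
$x=(t,\vec x)$.
\item[(v)] Replace $X$ by $X\cup\{e\}$ and $t'$ by $t$, and return to (ii).
\end{itemize}
Only finitely many wave functions are needed at each step, and no event is ever
removed.

\begin{theorem}\label{alg}
The record produced before time $t$ has the density $\|\Psi_X\|_t^2$. In
particular, the final record has the density $p$, in whichever frame the
algorithm is run.
\end{theorem}

\begin{proof}
For $X=\emptyset$, \eqref{bal} gives
$\|\Psi_\emptyset\|_t^2=\exp(-\int_{t_0}^t\lambda_\emptyset)$, as required.

Let $\iota_{Y,e}$ be the measure on the time axis with
$\iota_{Y,e}((-\infty,t))=I_t(Y,e)$, and let
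$\iota_X=\sum_{e\in X}\iota_{X\setminus e,e}$. For $X\ne\emptyset$,
\eqref{bal} reads
\[
 \|\Psi_X\|_t^2+\int_{t_0}^t\rd u\,\lambda_X(u)\|\Psi_X\|_u^2
 =\iota_X((-\infty,t)).
\]
The unique solution of this integral equation is
\begin{equation}\label{volt}
 \|\Psi_X\|_t^2=\int_{u<t}\iota_X(\rd u)\,\exp\Big(-\int_u^t\lambda_X\Big).
\end{equation}
Assume the claim for records $Y$ with $l-1$ events. The probability that the
$l$th step occurs in $\rd u$, starts from $\rd Y$ and adds $\rd e$ is
\[
 \rd Y\,\rd u\int\rd^3x\,\pi_x(\rd e)\,(g_e\Psi_Y)^\dagger n_e(g_e\Psi_Y)
 =\rd Y\,\rd e\,\iota_{Y,e}(\rd u),
\]
by \eqref{pi}. By \eqref{sum}, the new record and the time of this step have the
joint distribution $\rd X\,\iota_X(\rd u)$. Multiplying by the probability that
no further step occurs before $t$ and integrating over $u$ gives \eqref{volt}.
\end{proof}

The apparatus may also react to earlier events, for instance by switching off a
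detector after its first click. Let $g_e^X$ be the coupling in the presence of
the record $X$, measurable and uniformly bounded, and let $\Gamma^X$ be the
corresponding damping. In \eqref{hier}, use $\Gamma^X$ on the left and
$g_e^{X\setminus e}$ on the right. Theorems \ref{exist}--\ref{alg} remain true
with the same proofs, with $g_e^X$ in the definition of $I_h(X,e)$.

We now compare our theory with the proper-time algorithm of \cite{ru1}, restarted
after each detection. Let $E=\{1,\dots,d\}\times[0,T]$ and, as in \cite{ru2},
\[
 G_e=U_{f_e}^{-1}g_eU_{f_e}:\cH\to\cH .
\]
First we identify the label $s$ with $\tau$. Let $R(\tau,\tau')$ be the
propagator of
$\partial_\tau\chi=-\frac12\sum_jG_{(j,\tau)}^\dagger G_{(j,\tau)}\chi$. For a
record $X=\{e_1,\dots,e_l\}$ with $s_1<\dots<s_l$, the proper-time algorithm
gives the density $\|\chi_X(T)\|^2$, where
\begin{equation}\label{ordered}
 \chi_X(\tau)=R(\tau,s_l)\,G_{e_l}R(s_l,s_{l-1})\cdots G_{e_1}R(s_1,0)\,\psi .
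\end{equation}

\begin{theorem}\label{agree}
Suppose that, for $s<s'$, no point of $D_{(j,s)}$ lies in the causal future of
$D_{(j',s')}$. Then $\Psi_X^\out=\chi_X(T)$ for almost every $X$.
\end{theorem}

\begin{proof}
With $e=(j,s)$, define
\[
 \hat\Psi_X=1_{t>f_{e_l}}\,\chi_X(s_l)
 -\frac12\int_{s>s_l}\rd e\;1_{t>f_e}\,G_e^\dagger G_e\chi_X(s).
\]
For $X=\emptyset$, the first term is $\psi$ and $s_l=0$. A solution in the range
of $G_e$ or $G_e^\dagger$ vanishes outside the causal future and past of $D_e$.
The factor $1_{t>f_e}$ keeps only its future part.

We evaluate $\hat\Psi_X$ on a disc $D_{(j',s')}$. The terms with $s>s'$ vanish,
because the disc does not meet the future of $D_e$. In the terms with $s<s'$, the
factor $1_{t>f_e}$ can be omitted, because the disc does not meet the past of
$D_e$. The same applies to the first term. Hence, on this disc,
\[
 \hat\Psi_X=\chi_X(s')\quad\text{if }s'>s_l,\qquad
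 \hat\Psi_X=0\quad\text{if }s'<s_l .
\]
On $f_e$, the operator $G_e^\dagger$ acts as $n_e^{-1}g_e^\dagger n_e$. Therefore
\[
 (\cD+\ri V)\hat\Psi_X
 =\delta(t-f_{e_l})\,n_{e_l}g_{e_l}\hat\Psi_{X\setminus e_l}
 -\tfrac12\Gamma\hat\Psi_X .
\]
This is \eqref{hier}, since $\hat\Psi_{X\setminus e_i}$ vanishes on $D_{e_i}$ for
$i<l$. So $\hat\Psi=\Psi$ by Theorem~\ref{exist}. For $t>t_1$, all factors
$1_{t>f_e}$ can be omitted, which gives $\chi_X(T)$.
\end{proof}

When this hypothesis fails, one might try to repair the proper-time algorithm by
synchronising the detectors differently. A synchronisation is a family of
non-decreasing Lipschitz functions $s_j(\tau)$, each of which runs from $0$ to
$T$. The algorithm is then used with
$G_j(\tau)=s_j'(\tau)^{1/2}\,G_{(j,s_j(\tau))}$. The next theorem shows that this
cannot succeed in general.

\begin{theorem}\label{nogo}
For the free Dirac equation, there are two inertial detectors with disjoint world
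tubes and the following property. For every synchronisation, there is an initial
state for which the proper-time algorithm violates causality: the probability
that one detector clicks changes when a part of the other detector, lying outside
the causal past of the first, is switched off.
\end{theorem}

\begin{proof}
Detector 1 moves with velocity $\frac12$ along the $x^1$-axis. At $s=0$, it
consists of two small balls in the hyperplane $t=x^1/2$, a left and a right cell,
with centres
\[
 (-\ell/2,\,-\ell,\,\ell/4,\,0)\qquad\text{and}\qquad(\ell/2,\,\ell,\,\ell/4,\,0).
\]
Detector 2 is its image under the rotation by $\pi$ about the $x^3$-axis. Both
operate for a short time $T$, and $g_e$ is $(a/T)^{1/2}$ times the indicator
function of the cells. The left cells are spacelike to the right cells. On the
left, detector 2 lies in the timelike future of detector 1. On the right, the
order is reversed.

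Let $P_j(s)$ be the projection in $\cH$ onto the left cell of detector $j$, and
$P_j=P_j(0)$. Inside the light-cone, the propagation kernel of the free massive
Dirac equation is smooth, Lorentz covariant and not identically zero \cite{th}.
Fix $\ell$ so that it does not vanish at the separation of the two left centres.
Then $P_2P_1\ne0$, and its Hilbert--Schmidt norm tends to zero with the radius of
the cells. Fix the radius so that $0<\|P_2P_1\|<1$. Choose a unit vector
$\psi=P_1\psi$ with $P_2\psi\ne0$. Then
\[
 \eta:=\|P_2\psi\|^2-\|P_1P_2\psi\|^2\ge(1-\|P_1P_2\|^2)\,\|P_2\psi\|^2>0 .
\]
The projections onto the right cells annihilate $\psi$ and the ranges of all
$P_j(s)$, so they drop out.

Given a synchronisation, put
\[
 w=T^{-2}\int_{\tau'<\tau}\rd\tau\,\rd\tau'\,s_1'(\tau)\,s_2'(\tau').
\]
Exchanging the detectors replaces $w$ by $1-w$. By the rotational symmetry, we
may assume $w\ge\frac12$.

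The probability that detector 1 never clicks is the final trace of the solution
of
\[
 \partial_\tau\rho=-\tfrac12\{G_1^2,\rho\}+G_2\rho G_2-\tfrac12\{G_2^2,\rho\},
 \qquad\rho_{\rm in}=|\psi\rangle\langle\psi| .
\]
We expand in $a$. The terms without $G_2$ give this probability when the left
cell of detector 2 is off. The terms in which detector 2 acts last have zero
trace. The projections $P_j(s)$ are strongly continuous, and
\[
 \mathrm{tr}\,P_1\big(P_2\rho_{\rm in}P_2-\tfrac12\{P_2,\rho_{\rm in}\}\big)=-\eta .
\]
So the left cell of detector 2 changes the probability by
\[
 a^2\big(w\eta+o(1)\big)+O(a^3),
\]
where $o(1)$ refers to $T\to0$. Both error terms are uniform in the
synchronisation, and the second is uniform in $T$, since
$\int\|G_j\|^2\rd\tau=a$. Hence small $a$ and $T$ can be fixed so that the change
is positive whenever $w\geq\frac12$.
\end{proof}

In our theory, the same change is exactly zero by Theorem~\ref{causal}.

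%==============================================================================
\section{Detections of several particles}
%==============================================================================

We consider $N$ particles without mutual interaction, and detectors which do not
register which particle caused a click. In this section, we assume that
$n_eg_e$ is Hermitian, which means $G_e=G_e^\dagger$. This holds for real scalar
sensitivity functions, such as those of \cite{ru2}.

We need two facts from Gaussian analysis \cite{ja}. Let $W$ be real white noise
on $(E,\rd e)$. For bounded real $k$, let $\cE(k)=\exp(W(k)-\|k\|^2/2)$ and
$k^X=\prod_{e\in X}k(e)$.
\begin{itemize}
\item The Wiener--It\^o expansion is a unitary map $F\mapsto(F_X)$ from
square-integrable functions of $W$ onto $L^2(\Omega(E))$, with values in any
separable Hilbert space. We call $F_X$ the kernel of $F$. The kernel of $\cE(k)$
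is $k^X$, and the map factorises over $E=A\cup A^c$.
\item The Cameron--Martin formula states that $\bE[F(W)\cE(k)]=\bE[F(W+k)]$.
\end{itemize}
If $F\cE(k)$ is integrable for all bounded $k$, these expectations determine $F$.
This follows from the uniqueness of finite-dimensional Laplace transforms and
martingale convergence.

If $\int\rd X\,2^{|X|}\|F_X\|^2<\infty$, then $F(W+k)$ has the kernel
$\int\rd Y\,k^YF_{X\cup Y}$. For finite expansions, this is the binomial formula
for Wick products. The general case follows from the Cauchy--Schwarz bound
\begin{equation}\label{cs}
 \int\rd X\,\Big\|\int\rd Y\,k^YF_{X\cup Y}\Big\|^2
 \le \exp(\|k\|^2)\int\rd X\,2^{|X|}\|F_X\|^2 .
\end{equation}

Let $F^\psi(W)\in\cH$ be the random vector with the kernel
$(-\ri)^{|X|}\Psi_X^\out$.

\begin{theorem}\label{many}
There is a random isometry $S(W)$ of $\cH$ such that $F^\psi=S(W)\psi$ almost
surely, for each $\psi$. For a unit vector $\Theta\in\cH^{\otimes N}$, let
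$\Theta_X$ be the kernel of $S(W)^{\otimes N}\Theta$, and let
$p_N(X)=\|\Theta_X\|^2$.
\begin{itemize}
\item[(i)] $p_N$ is a probability density, $p_1=p$, and Theorem~\ref{cov} holds
for $p_N$. If $\Theta$ is antisymmetric, then so is $\Theta_X$.
\item[(ii)] Theorem~\ref{causal} holds for $p_N$. Here two initial states are
said to coincide on $\cO\cap\{t=t_0\}$ if, for every subset of the particles,
their reduced density matrices coincide when all arguments lie in this region.
\item[(iii)] Under the hypothesis of Theorem~\ref{agree}, $p_N$ is the density
given by the proper-time algorithm with the couplings $\sum_{i=1}^NG_e^{(i)}$,
where $G_e^{(i)}$ acts on the $i$th particle.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that a shift of the noise is a change of the potential. For bounded
real $k$, the field
\[
 V_k(x)=\int\pi_x(\rd e)\,k(e)\,n_eg_e
\]
is bounded, Hermitian and supported in $K$. Put
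$\Psi_X^k=\int\rd Y\,(-\ri k)^Y\Psi_{X\cup Y}$. This converges by
\eqref{poisson} and \eqref{cs}. We multiply equation \eqref{hier} for $X\cup Y$
by $(-\ri k)^Y$ and integrate over $Y$. By \eqref{sum} and \eqref{pi}, the source
terms with $e\in Y$ give $-\ri V_k\Psi_X^k$. So $\Psi^k$ is the solution of
\eqref{hier} with the potential $V+V_k$. The kernel of $F^\psi(W+k)$ is
$(-\ri)^{|X|}\Psi_X^{k,\out}$.

Now let $A\subset E$ be measurable. Let $W'$ equal $W$ on $A^c$ and be an
independent copy of it on $A$. Let $k,k'$ agree on $A^c$. Averaging over a noise
on $A$ removes all kernels with a point in $A$. Hence
\begin{align}
 \bE\,\scp{F^{\psi'}(W'+k')}{F^\psi(W+k)}
 &=\int_{\Omega(A^c)}\rd Z\,\scp{\Psi_Z'^{\,k'}}{\Psi_Z^k}_{t_1}\notag\\
 &=\scp{\psi'}{\psi}-\int_{\Omega(A^c)}\rd Z\int\rd^4x\,
 (\Psi_Z'^{\,k'})^\dagger\big(\Gamma_A+\ri V_{k-k'}\big)\Psi_Z^k .\label{key}
\end{align}
The second line follows from \eqref{bal}, \eqref{sum} and \eqref{loss}. By the
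Cameron--Martin formula for the three independent noises, these numbers determine
the random variable $\scp{F^{\psi'}(W')}{F^\psi(W)}$.

For $A=\emptyset$, the right-hand side is $\scp{\psi'}{\psi}$ for all $k$. Thus
$\scp{F^{\psi'}}{F^\psi}=\scp{\psi'}{\psi}$ almost surely. The images of a fixed
orthonormal basis are therefore almost surely orthonormal, and they define
$S(W)$.

(i) The operator $S(W)^{\otimes N}$ is an isometry and commutes with
permutations. By the proof of Theorem~\ref{cov}, a change of frame conjugates
$S(W)$ by a fixed unitary operator. Charge conjugation turns it into
$\mathcal CS(-W)\mathcal C^{-1}$, and the reflection of $W$ only multiplies the
kernels by $(-1)^{|X|}$.

(ii) Let $A$ and $\cO$ be as in Theorem~\ref{causal}. We identify $\cH$ with the
data at $t_0$, and let $P$ be the projection onto $\cO\cap\{t=t_0\}$. Put
$M=S(W')^\dagger S(W)$.

The fields $\Gamma_A$ and $V_{k-k'}$ vanish outside $\cO\cap\{t>t_0\}$. As in the
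proof of Theorem~\ref{causal}, the wave functions in this region depend only on
$P\psi$, $P\psi'$ and the potential and apparatus within $\cO$. So \eqref{key}
shows that, almost surely, $M$ is the same for both experiments and
$M-1=P(M-1)P$. Consequently,
\[
 \scp{\Theta}{M^{\otimes N}\Theta}=\sum_{I\subset\{1,\dots,N\}}
 \Big\langle\Theta\Big|\prod_{i\in I}\big(P(M-1)P\big)^{(i)}\,\Theta\Big\rangle
\]
is the same for both. Its average over the noise on $A^c$ is the integral kernel
of the reduced density operator of $S^{\otimes N}\Theta$ on the factor
$L^2(W|_A)\cong L^2(\Omega(A))$. This operator determines the distribution of
$X\cap A$.

(iii) By Theorem~\ref{agree}, $F^\psi$ is the value at $\tau=T$ of the solution
of the It\^o equation
\begin{equation}\label{ito}
 \rd F=-\ri\sum_jG_{(j,\tau)}F\,\rd W_j-\frac12\sum_jG_{(j,\tau)}^2F\,\rd\tau,
 \qquad F(0)=\psi .
\end{equation}
Indeed, the coefficients are bounded, and iteration of the equation gives the
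kernels \eqref{ordered} multiplied by $(-\ri)^{l}$. By It\^o's product rule, a
tensor product of $N$ solutions has, for each $j$, the drift
\[
 -\frac12\sum_i(G^{(i)})^2-\sum_{i<i'}G^{(i)}G^{(i')}
 =-\frac12\Big(\sum_iG^{(i)}\Big)^2 .
\]
So it solves \eqref{ito} with the summed couplings, and its kernels have the form
\eqref{ordered}. General $\Theta$ follow by linearity and continuity.
\end{proof}

For one particle, the matrices $g_e$ were arbitrary. For two particles, the
assumption of self-adjointness cannot be dropped: without it, already a single
detector at rest transmits signals.

\begin{theorem}\label{sharp}
Let $g$ be a continuous matrix function on $\bR^3$ with compact support which is
not a constant multiple of a Hermitian one. Apply the EEQT algorithm to two Dirac
particles with the coupling $g(\vec x_1)+g(\vec x_2)$ for $t>0$. There are
disjoint closed balls $B_1,B_2$, an initial state and an observable localised in
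$B_1$ whose expectation, at every sufficiently small $t>0$, changes when $g$ is
set to zero in $B_2$.
\end{theorem}

\begin{proof}
Let $\varphi$ and $\chi$ be unit vectors supported in $B_1$ and $B_2$, and let
$z=\scp{\chi}{g\chi}$. Let $L$ be a bounded self-adjoint operator on
$L^2(B_1)^4$, acting on the first particle. With $G=g^{(1)}+g^{(2)}$, the
detector contributes $\frac12(G^\dagger[L,G]+[G^\dagger,L]G)$ to the time
derivative of $L$. By Duhamel's formula, the two expectations in the state
$\varphi\otimes\chi$ differ by
\[
 \frac t2\,\scp{\varphi}{[L,\bar zg-zg^\dagger]\varphi}+o(t).
\]
Choose a point $\vec y$ and a unit spinor $\xi$ with
$z_0=\xi^\dagger g(\vec y)\xi\ne0$. By assumption, $\bar z_0g-z_0g^\dagger$ is
not zero. It is continuous and has compact support, so it is non-constant on some
closed ball $B_1$ which does not contain $\vec y$. If $\chi$ is proportional to
$\xi$ and $B_2$ is a small ball about $\vec y$, then $\bar zg-zg^\dagger$ is also
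non-constant on $B_1$. It is therefore not a multiple of the identity on
$L^2(B_1)^4$, and $L$ and $\varphi$ can be chosen so that the coefficient of $t$
is not zero.
\end{proof}

%==============================================================================
\section{The non-relativistic limit}
%==============================================================================

We restore $c$ and write $\beta=\gamma^0$. Then
$n_f=1-c\,\vec\alpha\cdot\nabla f$, and $\cD+\ri V$ becomes $\partial_t+\ri H_c$
with
\[
 H_c=cQ+mc^2\beta+v,\qquad Q=\vec\alpha\cdot(-\ri\nabla-\vec a).
\]
As in \cite{ru1}, $v=qA^0$ and $\vec a=q\vec A/c$ are kept fixed. We assume that
they are time-independent, smooth, and bounded together with all derivatives. On
the upper components, $Q^2/2m+v$ is the Pauli Hamiltonian.

Let $E=\{1,\dots,d\}\times[0,T]$, $t_0=0$ and $t_1=T$, and keep $K$ fixed. Let
$g_j(s,\vec x)$ be smooth matrix functions which have compact support in
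$(0,T)\times\bR^3$ and commute with $\beta$. We assume that $f_{(j,s)}(\vec x)$
is $C^1$ in $(s,\vec x)$ and that, uniformly,
\begin{equation}\label{scal}
 |f_{(j,s)}-s|+|\nabla f_{(j,s)}|+|\partial_sf_{(j,s)}-1|=O(c^{-2}),\qquad
 |g_{(j,s)}-g_j(s,\cdot)|=O(c^{-1}).
\end{equation}
The first condition holds for detectors on arbitrary $C^2$ trajectories
$\vec z_j(s)$. Their rest hyperplanes are
$t=s+\dot{\vec z}_j\cdot(\vec x-\vec z_j)/c^2$, and we may flatten these outside
$K$.

Let $\Gamma_0=\sum_jg_j^\dagger g_j$, and let $u(t,t')$ be the propagator of the
Hamiltonian $Q^2/2m+v-\ri\Gamma_0/2$. For an initial state $\phi=\beta\phi$, the
non-relativistic EEQT \cite{bj95} gives the density
$p^{\rm EEQT}(X)=\|\phi_X\|^2$, where
\[
 \phi_X=u(T,s_l)\,g_{j_l}(s_l)\,u(s_l,s_{l-1})\cdots g_{j_1}(s_1)\,u(s_1,0)\,\phi .
\]

\begin{theorem}\label{nr}
Let $\psi|_{t=0}=\phi$ be a unit vector in the Sobolev space $H^4$ with
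$\beta\phi=\phi$. There is a constant $C$, independent of $\phi$ and $c$, such
that for large $c$
\begin{equation}\label{rate}
 \Big(\int\rd X\,\big\|\exp(\ri mc^2T)\,\Psi_X|_T-\phi_X\big\|^2\Big)^{1/2}
 \le\frac Cc\,\|\phi\|_{H^4}.
\end{equation}
Consequently, $\int\rd X\,|p-p^{\rm EEQT}|\le2C\|\phi\|_{H^4}/c$.

For self-adjoint couplings and finite sums of $N$-fold products of such states,
$p_N$ converges at the same rate to the EEQT density with the couplings
$\sum_ig_j(s,\vec x_i)$. For arbitrary normalised states with only upper
components, both convergence statements hold without a rate.
\end{theorem}

\begin{proof}
We multiply every relativistic propagator from time $t'$ to time $t$ by
$\exp(\ri mc^2(t-t'))$. The operators $u(t,t')$ are uniformly bounded on $H^4$,
because $H^4$ is the domain of $(Q^2/2m+v)^2$ and multiplication by $\Gamma_0$ is
bounded on it. Choose $\delta=O(c^{-2})$ with $|f_{(j,s)}-s|<\delta$.

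(i) \emph{Between detections.} The substitution $s\to t$ in \eqref{pi}, together
with \eqref{scal}, gives $\Gamma=\Gamma_0+O(c^{-1})$. Put $w=v-\ri\Gamma_0/2$ and
$\phi_t=u(t,t')\phi$. Since $\beta\phi_t=\phi_t$ and $\beta Q\phi_t=-Q\phi_t$,
\[
 \big(\ri\partial_t-cQ-mc^2(\beta-1)-w\big)\Big(1+\frac Q{2mc}\Big)\phi_t
 =\frac1{2mc}\Big(\frac{Q^3}{2m}+[Q,w]\Big)\phi_t .
\]
The damped Dirac propagator is a contraction. By Duhamel's formula, it therefore
differs from $u(t,t')$ by $O(c^{-1})$ as a map from the upper components in $H^4$
to $L^2$.

(ii) \emph{One detection.} For $e=(j,s)$, let $J_e$ be the operator which
propagates from the plane $s-\delta$ to $f_e$, multiplies by $g_e$, and
propagates on to the plane $s+\delta$. These operators are uniformly bounded by
\eqref{gauss}.

The function $\exp(-\ri mc^2t)\phi(\vec x)$ solves the damped equation up to a
remainder $r$ with $\|r\|_t\le Cc\|\phi\|_{H^1}$. Let $f\le h$ be surfaces in the
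slab $|t-s|\le\delta$, and let $\Delta$ be the difference between this function
and the exact solution with the same data on $f$. Gauss's theorem between $f$ and
$h_\sigma=\max(f,\min(h,\sigma))$ gives
\[
 \sup_\sigma\|\Delta\|_{h_\sigma}^2\le2\int_{f<t<h}\rd^4x\,|\Delta|\,|r|
 \le4\delta\,\sup_\sigma\|\Delta\|_{h_\sigma}\,\sup_t\|r\|_t .
\]
Thus $\|\Delta\|_h\le C\|\phi\|_{H^1}/c$. We use this for $\phi$ from $s-\delta$
to $f_e$, and then for $g_j(s)\phi$ from $f_e$ to $s+\delta$. The second use is
allowed because $g_j$ commutes with $\beta$. With \eqref{scal}, we obtain
\[
 \big\|J_e\phi-u(s+\delta,s)\,g_j(s)\,u(s,s-\delta)\phi\big\|
 \le C\|\phi\|_{H^4}/c ,
\]
since the two short factors $u$ contribute only $O(\delta)\|\phi\|_{H^4}$.

(iii) \emph{Separated records.} For large $c$, both amplitudes vanish if some
$s_i$ is within $\delta$ of $0$ or $T$. Otherwise, suppose that all gaps between
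the $s_i$ exceed $2\delta$. Then the surfaces of $X$ are disjoint, and only the
last event contributes to \eqref{rec}. So $\Psi_X|_T$ is a product of $2l+1$
factors of the types (i) and (ii), applied to $\phi$. We replace the factors one
at a time, beginning on the right. The relativistic factors are bounded on $L^2$
and the non-relativistic ones on $H^4$. The total error is therefore at most
$C^{l+1}\|\phi\|_{H^4}/c$. Since $\int\rd X\,C^{2|X|}<\infty$, these records
satisfy \eqref{rate}.

(iv) \emph{The other records.} In the algorithm of Theorem~\ref{alg}, an event
$(j,s)$ is generated at a time within $\delta$ of $s$. A gap of at most $2\delta$
thus requires two steps within a time $4\delta$. The rates are bounded by
$\lambda$, which is bounded uniformly in $c$. So the probability of such a record
is at most $4\lambda^2T\delta=O(c^{-2})$. The same argument applies to the
non-relativistic process. Both amplitudes therefore have norm $O(c^{-1})$ on this
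set of records.

This proves \eqref{rate}. The bound on the densities follows from the
Cauchy--Schwarz inequality.

(v) \emph{Several particles.} In the self-adjoint case, the $g_j$ are Hermitian.
Equation \eqref{ito}, with the couplings $g_j$ and the Pauli Hamiltonian added,
preserves scalar products by It\^o's formula. It defines a random isometry
$S_0(W)$. As in Theorem~\ref{many}(iii), the kernels of $S_0^{\otimes N}$ give
the $N$-particle EEQT density.

Regard $S(W)$ as a map from the data at time $0$ to those at time $T$, with the
phase removed. Then \eqref{rate} says that $\bE\|(S-S_0)\phi\|^2=O(c^{-2})$.
Since both operators are isometries, unit vectors $\phi_i$ satisfy
\[
 \big\|(S^{\otimes N}-S_0^{\otimes N})\,\phi_1\otimes\dots\otimes\phi_N\big\|
 \le\sum_i\|(S-S_0)\phi_i\| .
\]
This gives the rate for products and their finite sums. These states are dense,
and the maps from initial states to kernels are isometries. The last statement
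follows, for one particle as well as for several.
\end{proof}

%==============================================================================
\section{Summary}
%==============================================================================

We have formulated a relativistic EEQT in which the classical state is an
unordered set of events and the wave functions obey the local hierarchy
\eqref{hier}. For extended detectors in arbitrary motion, the hierarchy defines a
probability distribution which is Poincar\'e covariant, invariant under charge
conjugation and causal. An algorithm with irreversible events generates this
distribution in every inertial frame.

The proper-time algorithm of \cite{ru1}, with local couplings, is recovered
whenever its ordering respects the causal order. Without this condition, it can
violate causality under every synchronisation.

For self-adjoint couplings, the theory extends to any number of entangled or
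identical particles and remains causal. For a single detector at rest,
self-adjointness up to a constant phase is also necessary. The non-relativistic
limit, which was heuristic in \cite{ru1}, has been proved for the whole record of
moving detectors, with error $O(1/c)$.

The number of particles is fixed throughout, and they do not interact with each
other. For several particles, we have constructed the distribution of the record
and the final states; the step-by-step algorithm and the reaction of the
apparatus to earlier events have been established for one particle only.

\begin{thebibliography}{99}

\bibitem{bj93} Blanchard Ph and Jadczyk A 1993 {\it Phys. Lett.} A {\bf 175} 157

\bibitem{bj95} Blanchard Ph and Jadczyk A 1995 {\it Ann. Phys., Lpz.} {\bf 4} 583

\bibitem{bj96} Blanchard Ph and Jadczyk A 1996 {\it Found. Phys.} {\bf 26} 1669

\bibitem{ru1} Ruschhaupt A 2002 A relativistic extension of Event-Enhanced
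Quantum Theory, arXiv:quant-ph/0204079

\bibitem{ru2} Ruschhaupt A 2002 Relativistic time-of-arrival and traversal time,
arXiv:quant-ph/0207014

\bibitem{sorkin} Sorkin R D 1993 Impossible measurements on quantum fields,
arXiv:gr-qc/9302018

\bibitem{mpt} Mart\'in-Mart\'inez E, Perche T R and Torres B de S L 2020 Broken
covariance of particle detector models in relativistic quantum information,
arXiv:2006.12514

\bibitem{rpm} de Ram\'on J, Papageorgiou M and Mart\'in-Mart\'inez E 2021
Relativistic causality in particle detector models, arXiv:2102.03408

\bibitem{jks} Ju\'arez-Aubry B A, Kay B S and Sudarsky D 2017 Generally covariant
dynamical reduction models and the Hadamard condition, arXiv:1708.09371

\bibitem{mosw} Muci\~no R, Okon E, Sudarsky D and Wiedemann M 2026 Demystifying
relativistic quantum collapse, arXiv:2608.26474

\bibitem{bp} Breuer H P and Petruccione F 1998 {\it J. Phys. A: Math. Gen.}
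{\bf 31} 33

\bibitem{lt} Lienert M and Tumulka R 2017 Born's rule for arbitrary Cauchy
surfaces, arXiv:1706.07074

\bibitem{tu16} Tumulka R 2016 Detection time distribution for Dirac particles,
arXiv:1601.04571

\bibitem{fv} Fewster C J and Verch R 2020 {\it Commun. Math. Phys.} {\bf 378} 851

\bibitem{bfr} Bostelmann H, Fewster C J and Ruep M H 2021 {\it Phys. Rev.} D
{\bf 103} 025017

\bibitem{tu20} Tumulka R 2020 A relativistic GRW flash process with interaction,
arXiv:2002.00482

\bibitem{pi} Piccione N 2026 A flash-based relativistic collapse model for
quantum fields, arXiv:2610.10980

\bibitem{be} Bedingham D J 2011 {\it Found. Phys.} {\bf 41} 686

\bibitem{hp} Hudson R L and Parthasarathy K R 1984 {\it Commun. Math. Phys.}
{\bf 93} 301

\bibitem{km} K\"ummerer B and Maassen H 1987 {\it Commun. Math. Phys.} {\bf 109} 1

\bibitem{fr} Friedrichs K O 1954 {\it Commun. Pure Appl. Math.} {\bf 7} 345

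\bibitem{th} Thaller B 1992 {\it The Dirac Equation} (Springer)

\bibitem{ja} Janson S 1997 {\it Gaussian Hilbert Spaces} (Cambridge University
Press)

\end{thebibliography}
\end{document}
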